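# Cuspidal representations and primitive ideals of the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the mapping class group of a compact oriented surface with punctures. Paris proved that the action of $G$ on the complex of curves has noncommensurable stabilizers, so that finite dimensional irreducible unitary representations of the stabilizers induce irreducible representations of $G$. We remove the restriction on the dimension. Induction is a bijection from the conjugacy classes of cuspidal irreducible representations of the stabilizers onto the unitary dual of $G$, and an arbitrary irreducible representation of a stabilizer induces a representation of finite length, whose commutant we compute. We obtain a parallel parametrization of the primitive ideals of $C^*(G)$ by subsurfaces, and we determine the irreducible representations weakly contained in a representation induced from a stabilizer. In particular, the $C^*$-algebra generated by any of Paris's representations has finitely many ideals.

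*Mathematics Subject Classifications:* Primary 57K20; Secondary 22D10, 22D25, 22D30.

## 1. Introduction

Let $M$ be a compact connected oriented surface, with or without boundary, and let $P$ be a finite set of interior points. We write $G=\mathcal M(M,P)$ for the *mapping class group*. Its elements are the isotopy classes of orientation-preserving homeomorphisms which preserve $P$ and fix $\partial M$ pointwise. We assume that the surface contains at least one curve in the sense of Section 2. If it is the unpunctured torus, we add one puncture, which changes neither the group nor the set of curves.

All representations will be unitary, on separable Hilbert spaces. For a countable group $L$, we denote by $\widehat L$ the set of equivalence classes of irreducible representations, and by $\mathrm{Prim}(L)$ the set of their kernels in the full group $C^*$-algebra $C^*(L)$. A representation $\pi$ is *weakly contained* in $\pi'$, written $\pi\prec\pi'$, if $\ker\pi'\subset\ker\pi$ in $C^*(L)$. They are *weakly equivalent*, written $\pi\sim\pi'$, if the kernels are equal.

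Let $X$ be the set of multicurves, that is, of simplices of the complex of curves, including the empty one. Paris [Pa] proved that the stabilizers $G_\alpha$, $\alpha\in X$, are pairwise noncommensurable. By the method of Mackey [Mac] and Burger and de la Harpe [BH], he deduced that induction is an injection
$$\coprod_{\alpha\in X/G}\widehat{G_\alpha}^{\,\rm fd}\longrightarrow\widehat G ,$$
where "fd" stands for finite dimensional. He also observed that injectivity fails in infinite dimension. Stukow [St] obtained similar results for surfaces which may be nonorientable. Permutation representations on weighted multicurves are decomposed by Costantino and Martelli [CM] and by Ma [Ma]. Ma also studies weak equivalence among the representations $\lambda_\alpha=\ell^2(G/G_\alpha)$, using work of Bekka and Kalantar [BK] on the smallest and largest ideals of the $C^*$-algebra of a quasi-regular representation. All these results on mapping class groups concern finite dimensional inducing representations.

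We treat representations of arbitrary dimension. Call an irreducible representation of $G_\alpha$ *cuspidal* if it is not induced from $G_\alpha\cap G_\beta$ for any multicurve $\beta\supsetneq\alpha$. Finite dimensional ones are cuspidal. Our first main result (Theorem 5.3 and Corollary 5.4) is that Paris's injection extends to a bijection
$$\coprod_{\alpha\in X/G}\widehat{G_\alpha}^{\,\rm cusp}\longrightarrow\widehat G .$$
It follows that every irreducible representation of a stabilizer induces a finite sum of irreducible representations, and we find all the intertwining operators (Corollary 5.5).

Our second main result (Theorem 6.6) is the corresponding bijection for $\mathrm{Prim}(G)$, with subsurfaces in place of multicurves. As a special case, $\lambda_\alpha\sim\lambda_\beta$ if and only if the links of $\alpha$ and $\beta$ are in the same $G$-orbit. This corrects the first assertion of [Ma, Theorem 1.3].

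Our third main result (Theorem 7.1) describes the irreducible representations weakly contained in $\mathrm{Ind}_{G_\alpha}^G\sigma$, for any $\sigma$. When $\sigma$ is finite dimensional they fall into finitely many weak equivalence classes, which we list. For general $\sigma$ these theorems are reductions: we do not list the cuspidal representations, and no list is to be expected since $G$ is not of type I.

The terminology comes from Harish-Chandra's theory for reductive groups. A $C^*$-algebraic treatment of that theory, with an extension argument similar to Lemma 3.3, is given in [BHY]. The projections used in Section 5 are modelled on the essential reduction classes of Birman, Lubotzky and McCarthy [BLM]. Sections 6 and 7 rely on an amenability theorem of Kida [Ki].

Section 2 contains the definitions and some examples. Sections 3 and 4 collect the facts we need about representations and about curves. The three main results are proved in Sections 5, 6 and 7.

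## 2. Definitions and examples

A *curve* is the isotopy class of a nonoriented simple closed curve in $M\setminus P$ which is not parallel to a boundary component and bounds no disk with at most one puncture. Let $\mathcal C$ be the set of curves, $I(a,b)$ the geometric intersection number, and $\tau_a$ the Dehn twist along $a$. Two curves *cross* if $I(a,b)>0$. A *multicurve* is a set of curves no two of which cross. Its cardinality is at most the number $s$ of curves in a pants decomposition.

For $A\subset\mathcal C$ we write:

- $G_A$ for the setwise stabilizer and $\mathrm{Fix}(A)$ for the pointwise stabilizer of $A$ in $G$;
- $\Gamma_A$ for the subgroup generated by the twists $\tau_a$, $a\in A$;
- $A^\perp$ for the set of curves which cross no curve of $A$.

Since $g\tau_ag^{-1}=\tau_{ga}$, the groups $\mathrm{Fix}(A)$ and $\Gamma_A$ commute.

The *link* of $\alpha\in X$ is $\mathrm{Lk}\,\alpha=\alpha^\perp\setminus\alpha$. Cut $M$ along $\alpha$, and let $\Sigma$ be a component other than a sphere with three holes or punctures. The set $W$ of curves which lie in $\Sigma$ and are not peripheral in $\Sigma$ is a *piece* of $\alpha$. We denote by $\partial W\subset\alpha$ the set of curves adjacent to $\Sigma$; it depends only on $W$. The link of $\alpha$ is the disjoint union of its pieces.

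A *region* is a subset $Z\subset\mathcal C$ which is a union of pieces of some multicurve. Its *boundary* $\partial Z$ is the union of the boundaries of these pieces. Then $Z$ is a union of pieces of every multicurve which contains $\partial Z$ and contains no curve of $Z$. We put
$$Z^*=\mathrm{Lk}(\partial Z)\setminus Z,\qquad B_Z=G_Z\cap\mathrm{Fix}(Z^*).$$
The group $B_Z$ is normal in $G_Z$. It should be thought of as the group of mapping classes supported on the subsurface defined by $Z$.

**Example 1.** For $Z=\mathcal C$ we have $B_Z=G$. For $Z=\emptyset$ we have $Z^*=\mathcal C$, and $B_Z$ is the kernel of the action of $G$ on $\mathcal C$.

**Example 2.** The closed surface of genus 2 has six orbits of regions. Besides $\emptyset$ and $\mathcal C$, they correspond to a two-holed torus, a four-holed sphere, a one-holed torus, and a pair of one-holed tori.

**Example 3.** In the closed surface of genus 3, let $a$ bound a one-holed torus, and let $W$ be the corresponding piece. The other side of $a$ has a pants decomposition $\delta$ containing no separating curve of $M$, and a pants decomposition $\delta'$ containing one. The multicurves $\{a\}\cup\delta$ and $\{a\}\cup\delta'$ have five curves each and lie in different orbits. Both have link $W$.

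**Example 4.** Let $M$ be a disk, so that $G$ is a braid group, and let $a$ be a curve surrounding more than half of the punctures. Any other curve in the orbit of $a$ crosses $a$. Hence $G_\beta$ fixes $a$ for every multicurve $\beta$ containing $a$.

## 3. Induced representations

Let $L$ be a countable group. In the notation $\mathrm{Ind}_H^L\sigma$, the representation $\sigma$ is first restricted to $H$ if necessary. If $\sigma$ is a representation of $H$, then $g\sigma$ denotes the conjugate representation of $gHg^{-1}$. We use the following standard facts freely. See [BHV, Appendices E–G] for induction and weak containment, [Ped, 4.3.6] for (iv), and [Dix, 2.10.2] for (v).

**Proposition 3.1.**

*(i) Restriction, induction and tensor products preserve weak containment. An irreducible representation weakly contained in a finite direct sum is weakly contained in one of the summands.*

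*(ii) If $N$ is normal in $L$ and $\pi$ is a representation of $L$, then $\mathrm{Ind}_N^L\pi\cong\pi\otimes\ell^2(L/N)$. If $L/N$ is amenable, then $\pi\prec\mathrm{Ind}_N^L\pi$.*

*(iii) The restriction of an irreducible representation to a normal subgroup of finite index is a finite sum of mutually conjugate irreducible representations. Frobenius reciprocity holds for subgroups of finite index.*

*(iv) A factor representation of $L$ is weakly equivalent to an irreducible one.*

*(v) An irreducible representation of a $C^*$-subalgebra of a $C^*$-algebra $\mathfrak B$ is contained in the restriction of an irreducible representation of $\mathfrak B$.* ∎

Let $L$ act on a standard Borel space $K$. A *system* (of imprimitivity) *over $K$* for a representation $\pi$ is a projection-valued measure $E$ on $K$ such that $\pi(g)E(A)\pi(g)^{-1}=E(gA)$. Systems can be pushed forward by equivariant Borel maps. The property of having a system over $K$ is preserved by direct sums, by tensoring with any representation, and by induction from a subgroup of $L$.

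If $K$ is countable, a system is an orthogonal decomposition $V=\bigoplus_{x\in K}V_x$ with $\pi(g)V_x=V_{gx}$. Then $\pi$ is the sum, over the orbits, of the representations $\mathrm{Ind}_{L_x}^LV_x$. If $\pi$ is irreducible, only one orbit occurs, and the corresponding $V_x$ is irreducible.

**Lemma 3.2.** *Let $S$ and $K$ be countable $L$-sets, and let $p$ be an equivariant map from $S$ to the nonempty finite subsets of $K$. Every representation with a system over $S$ is contained in a representation with a system over $K$.*

**Proof.** Send $v\in V_x$ to $v\otimes|p(x)|^{-1/2}1_{p(x)}\in V\otimes\ell^2(K)$. ∎

**Lemma 3.3.** *Let $L$ act continuously on a compact metrizable space $K$. Let $\pi$ be irreducible and weakly contained in a representation $\pi'$ with a system over $K$. Let $\mathfrak B$ be the $C^*$-algebra generated by $\pi'(L)$ and the image of $C(K)$. Then $\pi$ is contained in the restriction to $L$ of an irreducible representation $\Pi$ of $\mathfrak B$. This restriction has a system $E$ over $K$, and only the scalars commute with both $\Pi(L)$ and $E$.*

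**Proof.** Apply Proposition 3.1(v) to the subalgebra generated by $\pi'(L)$. ∎

We call the action of a countable group $Q$ on $K$ *amenable* if, for every finite Borel measure $\mu$ on $K$, there are Borel maps $m_n:K\to\mathrm{Prob}(Q)$ such that
$$\int_K\|q\,m_n(x)-m_n(qx)\|_1\,d\mu(x)\to0\qquad\text{for all }q\in Q.$$
This is equivalent to amenability in the measurable sense for every quasi-invariant measure [AR, Chapters 3 and 4]. It passes to subgroups and to quotients by normal subgroups acting trivially (push $m_n$ forward), and to products of actions (take product measures). It also passes from a finite index subgroup $Q_0$ to $Q$ (average $t\,m_n(t^{-1}x)$ over representatives $t$ of $Q/Q_0$).

The next lemma is a relative form of a theorem of Kuhn [Ku].

**Lemma 3.4.** *Let $N$ be a normal subgroup of $L$ acting trivially on $K$, and suppose that $L/N$ acts amenably. If $\Pi$ has a system $E$ over $K$, then $\Pi\prec\mathrm{Ind}_N^L\Pi$.*

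**Proof.** Fix a vector $\xi$, and choose $m_n$ for the measure $\mu=\langle E(\cdot)\xi,\xi\rangle$. Define isometries into the space of $\Pi'=\Pi\otimes\ell^2(L/N)$ by
$$J_n\eta=\sum_{q\in L/N}\Big(\int m_n(x)(q)^{1/2}\,dE(x)\Big)\eta\otimes\delta_q .$$
Then
$$\|\Pi'(g)J_n\xi-J_n\Pi(g)\xi\|^2\le\int\|g\,m_n(x)-m_n(gx)\|_1\,d\mu(x)\to0 .$$
Hence $\langle\Pi'(g)J_n\xi,J_n\xi\rangle\to\langle\Pi(g)\xi,\xi\rangle$ for all $g\in L$. ∎

## 4. Curves, Dehn twists and laminations

The first two propositions are standard surface topology. See [FLP], [FM, Chapters 1 and 3] and [Pa, Sections 4 and 5], and see [MM, Section 2] for the subsurface projections $p_W$.

**Proposition 4.1.** *A curve is determined by its intersection numbers with all curves. For $b,c,d\in\mathcal C$ and $n\in\mathbf Z$,*
$$\big|\,I(\tau_c^nb,d)-|n|\,I(b,c)\,I(c,d)\,\big|\le I(b,d).$$
*In particular, if $c$ crosses a curve of $\beta\in X$, the multicurves $\tau_c^n\beta$ are pairwise distinct.* ∎

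**Proposition 4.2.**

*(i) The pieces of $\alpha$ are the connected components of the graph on $\mathrm{Lk}\,\alpha$ whose edges join crossing curves. Each piece $W$ is infinite. A curve which crosses some curve of $W$ and no curve of $\partial W$ belongs to $W$.*

*(ii) To each piece $W$ and each curve $b$ crossing some curve of $W$ is attached a nonempty finite set $p_W(b)\subset W$, and $p_{gW}(gb)=g\,p_W(b)$ for $g\in G$.*

*(iii) Every $A\subset\mathcal C$ has a finite subset $A_0$ with $A_0^\perp=A^\perp$. There are a multicurve $\gamma$ and a partition $\mathrm{Lk}\,\gamma=Y\sqcup Z$ into unions of pieces such that $A^\perp=\gamma\cup Y$ and $A^{\perp\perp}=\gamma\cup Z$.*

*(iv) $G$ has finitely many orbits in $X$.*

*(v) No region is properly contained in one of its translates.* ∎

In (iii), $\gamma$ is the boundary of the subsurface filled by $A$. To see (v), let $Y\subsetneq Z$ be regions. Either some piece of $Z$ contains no curve of $Y$, or some piece of $Z$ properly contains a piece of $Y$ and so contains a curve of $\partial Y$. In both cases $Z\setminus Y$ meets $Y^\perp$. Thus the largest cardinality of a multicurve contained in $Z$ exceeds that for $Y$.

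For $\alpha\in X$, let $T_\alpha$ be the abelian group generated by the twists along the curves of $\alpha$ and the components of $\partial M$. Put $G_\alpha^0=T_\alpha\Gamma_{\mathrm{Lk}\,\alpha}$. The next statement follows from [Pa, Proposition 6.3], because pure mapping class groups are generated by Dehn twists [FM, Chapter 4].

**Proposition 4.3.** *The group $G_\alpha^0$ is normal and of finite index in $G_\alpha$. It preserves each curve and each piece of $\alpha$, and it centralizes $T_\alpha$. The groups $\Gamma_W$ attached to distinct pieces of $\alpha$ commute.* ∎

We say that $L$ is *of type $\alpha$* if $G_\alpha^0\subset L\subset G_\alpha$. For a region $Z$, the group $G_Z$ is of type $\partial Z$, and so is its normal subgroup $B_Z\Gamma_{Z^*}$. Since $\Gamma_{Z^*}$ centralizes $B_Z$, *the group $G_Z$ acts on the equivalence classes of representations of $B_Z$ through a finite quotient.*

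**Lemma 4.4.** *Let $\delta\in X$, and let $Y$ be a region with $\partial Y\subset\delta$. The group $N=G_\delta\cap G_Y\cap\mathrm{Fix}(Y\cap\mathrm{Lk}\,\delta)$ acts on $Y$ through a virtually abelian group.*

**Proof.** The sets $Y'=Y\cap\mathrm{Lk}\,\delta$ and $Z'=\mathrm{Lk}\,\delta\setminus Y$ are unions of pieces of $\delta$. Write an element of $N\cap G_\delta^0$ as $tzy$, with $t\in T_\delta$, $z\in\Gamma_{Z'}$ and $y\in\Gamma_{Y'}$. By Proposition 4.2(i), $z$ fixes $Y$ pointwise. As $t$ fixes $Y'$ pointwise, so does $y$, and therefore $y$ is central in $\Gamma_{Y'}$. Finally, $T_\delta$ and the center of $\Gamma_{Y'}$ generate an abelian group. ∎

For a piece $W$, let $K(W)$ be Thurston's sphere of projective measured laminations compactly supported in the interior of the corresponding punctured surface. Intersection numbers embed it in the projective space of functions on $W$. So $\mathrm{Fix}(W)$ acts trivially on it, and each $x\in K(W)$ has $I(x,c)>0$ for some $c\in W$. We regard $W$ as a subset of $K(W)$. Put
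$$A_x=\{c\in W\ ;\ I(x,c)=0\},\qquad r(x)=A_x\cap A_x^\perp,\qquad F(W)=\{x\ ;\ A_x=\emptyset\}.$$
The map $r$ is Borel and equivariant, and its values are multicurves.

**Proposition 4.5** (see [FLP]). *Let $x\in K(W)$ and $c\in W$.*

*(i) If $I(x,c)=0$, then $\tau_cx=x$. Otherwise $\tau_c^nx\to c$ as $n\to\infty$.*

*(ii) $r(x)$ is empty if and only if $x\in F(W)$.* ∎

For (ii), suppose $A_x\ne\emptyset$ and take a minimal component of $x$. If it is a curve, it belongs to $r(x)$. Otherwise it fills a proper subsurface, whose nonperipheral boundary curves belong to $r(x)$.

**Theorem 4.6** (Kida [Ki, Theorem 1.4(iii)]). *Let $\Sigma$ be a compact orientable surface of genus $g$ with $p$ boundary components, where $3g+p\ge4$. The group of isotopy classes of orientation-preserving homeomorphisms of $\Sigma$ acts amenably on the set of projective measured laminations which have positive intersection number with every curve.* ∎

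For a region $Y$ with pieces $W_1,\dots,W_k$, we put
$$\Delta(Y)=\prod_iW_i,\qquad K(Y)=\prod_iK(W_i),\qquad F(Y)=\prod_iF(W_i).$$
The group $G_Y$ acts on these spaces, possibly permuting the factors. Each of them is a point if $Y=\emptyset$.

**Corollary 4.7.** *Let $L$ be of type $\alpha$, and let $Y$ be an $L$-invariant union of pieces of $\alpha$. Then $L/(L\cap\mathrm{Fix}(Y))$ acts amenably on $F(Y)$.*

**Proof.** The image of $\Gamma_Y$ has finite index in this quotient. It is the product of the groups $\Gamma_{W_i}/(\Gamma_{W_i}\cap\mathrm{Fix}(W_i))$. Apply Theorem 4.6 and the permanence properties recalled in Section 3. ∎

## 5. The unitary dual

Fix $\alpha\in X$ and a group $L$ of type $\alpha$. Let $X_\alpha=\{\beta\in X\ ;\ \beta\supset\alpha\}$. For $\beta\in X_\alpha$, the group $L_\beta=L\cap G_\beta$ is of type $\beta$.

Let $\pi$ be a representation of $L$ on $V$. For $c\in\alpha^\perp$, let $D_c$ be the projection onto the closed span of the eigenvectors of $\pi(\tau_c)$. For $c\in\mathrm{Lk}\,\alpha$, let $R_c$ be the projection onto
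$$\{v\in V\ ;\ D_cv=v,\ \text{and }D_dv=0\text{ for all }d\in\mathrm{Lk}\,\alpha\text{ crossing }c\}.$$
These projections belong to $\pi(G_\alpha^0)''$. Conjugation by $\pi(g)$ sends $D_c$ to $D_{gc}$ and $R_c$ to $R_{gc}$.

We call $\pi$ *tame* if $D_a=1$ for all $a\in\alpha$. We call it *cuspidal* if, in addition, $R_c=0$ for all $c\in\mathrm{Lk}\,\alpha$. Corollary 5.4 will show that this agrees with the definition in the introduction. Note that:

(1) both properties depend only on the restriction to $G_\alpha^0$, and they are preserved by subrepresentations, direct sums and conjugation by $G_\alpha$;

(2) every representation is tame if $\alpha=\emptyset$;

(3) every finite dimensional representation is cuspidal, because all the $D_d$ equal $1$ and each curve of a piece crosses another one.

**Lemma 5.1.** *If $0$ and $1$ are the only projections of $\pi(T_\alpha)''$ commuting with $\pi(L)$, then $\pi$ is tame. In particular, irreducible representations are tame.*

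**Proof.** The group $L$ acts on the dual group of $T_\alpha$ through a finite quotient. The spectral measure of $\pi|_{T_\alpha}$ takes only the values $0$ and $1$ on invariant Borel sets. It is therefore concentrated on one orbit, which is finite. ∎

**Lemma 5.2.** *Let $(V_\beta)$ be a system over $X_\alpha$ such that each $V_\beta$ is a tame representation of $L_\beta$. For $c\in\mathrm{Lk}\,\alpha$, the projection $R_c$ preserves each $V_\beta$. Its restriction to $V_\beta$ is:*

*(a) the identity, if $c\in\beta$;*

*(b) zero, if $c$ crosses a curve of $\beta$;*

*(c) the projection $R_c$ of the representation $V_\beta$ of $L_\beta$, if $c\in\mathrm{Lk}\,\beta$.*

**Proof.** Let $d\in\mathrm{Lk}\,\alpha$. If $d$ crosses a curve of $\beta$, the multicurves $\tau_d^n\beta$ are distinct. An eigenvector of $\pi(\tau_d)$ has components of equal norm in the spaces $V_{\tau_d^n\beta}$, so these components vanish. Thus $D_d=0$ on $V_\beta$. If $d\in\beta^\perp$, then $\pi(\tau_d)V_\beta=V_\beta$, and $D_d$ restricts to the corresponding projection of $V_\beta$. This is the identity when $d\in\beta$. The three assertions now follow from the definition of $R_c$. ∎

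**Theorem 5.3.** *A tame representation of $L$ has a unique system $(V_\beta)$ over $X_\alpha$ such that each $V_\beta$ is a cuspidal representation of $L_\beta$. Every intertwining operator between tame representations respects these systems.*

**Proof.** Let $c,d\in\mathrm{Lk}\,\alpha$. If $c$ and $d$ cross, then $R_cD_d=D_dR_c=0$. If they do not, then $\tau_d$ fixes $c$, so $R_c$ commutes with $\pi(\tau_d)$, and hence with $D_d$. Thus $R_c$ is central in the von Neumann algebra generated by the $D_d$. In particular the $R_c$ commute with each other.

If $c$ and $d$ cross, then $R_cR_d=0$, since $R_d\le D_d$. The joint spectral measure of the $R_c$, a measure on the set of subsets of $\mathrm{Lk}\,\alpha$, is therefore concentrated on the countable set of multicurves. So the spaces
$$V_\beta=\{v\ ;\ R_cv=v\text{ for }c\in\beta\setminus\alpha,\quad R_cv=0\text{ for }c\in\mathrm{Lk}\,\alpha\setminus\beta\}$$
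form a system over $X_\alpha$. Each $V_\beta$ is tame, because $\pi$ is tame and $R_c\le D_c$. It is cuspidal by Lemma 5.2(c).

For any system with cuspidal components, Lemma 5.2 shows that $R_c$ is the projection onto the sum of the components whose index contains $c$. This gives uniqueness. Finally, an operator which intertwines two representations intertwines their projections $D_c$, and hence their projections $R_c$. ∎

**Corollary 5.4.** *(i) If $\beta\in X_\alpha$ and $\sigma$ is a cuspidal irreducible representation of $L_\beta$, then $\mathrm{Ind}_{L_\beta}^L\sigma$ is irreducible. Every irreducible representation of $L$ arises in this way, from a pair $(\beta,\sigma)$ which is unique up to equivalence and conjugation by $L$. In particular, induction is a bijection*
$$\coprod_{\alpha\in X/G}\widehat{G_\alpha}^{\,\rm cusp}\longrightarrow\widehat G .$$

*(ii) An irreducible representation of $L$ is cuspidal if and only if it is not induced from $L_\beta$ for any $\beta\supsetneq\alpha$.*

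**Proof.** The natural system of a representation induced from a cuspidal one is the system of Theorem 5.3. So there is no nonzero intertwining operator between representations induced from cuspidal representations of $L_\beta$ and $L_{\beta'}$, unless $\beta'\in L\beta$. When $\beta'=\beta$, the intertwining operators are exactly those induced from $L_\beta$. Together with the existence part of the theorem, this proves (i) and the "if" part of (ii).

If $\mathrm{Ind}_{L_\beta}^L\sigma$ is irreducible, then $\sigma$ is irreducible, hence tame. Lemma 5.2(a) then gives $R_c\neq0$ for $c\in\beta\setminus\alpha$. ∎

Now let $\sigma$ be an arbitrary irreducible representation of $G_\alpha$. Write $\sigma=\mathrm{Ind}_H^{G_\alpha}\sigma_0$, where $\beta\supset\alpha$, $H=G_\alpha\cap G_\beta$, and $\sigma_0$ is cuspidal and irreducible. The index of $H$ in $G_\beta$ is the size of the $G_\beta$-orbit of the subset $\alpha$ of $\beta$, so it is at most $\binom{s}{|\alpha|}$. Put
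$$\sigma^+=\mathrm{Ind}_H^{G_\beta}\sigma_0 .$$

**Corollary 5.5.** *(i) The commutant of $\mathrm{Ind}_{G_\alpha}^G\sigma$ is isomorphic to that of $\sigma^+$, and has dimension at most $\binom{s}{|\alpha|}$. Thus $\mathrm{Ind}_{G_\alpha}^G\sigma$ is a finite sum of irreducible representations, and it is irreducible if and only if $\sigma^+$ is.*

*(ii) Let $(\beta',\sigma'^+)$ be attached in the same way to an irreducible representation $\sigma'$ of $G_{\alpha'}$. Then $\mathrm{Hom}_G(\mathrm{Ind}\,\sigma,\mathrm{Ind}\,\sigma')$ is zero if $\beta'\notin G\beta$. It is isomorphic to $\mathrm{Hom}_{G_{\beta'}}(g\sigma^+,\sigma'^+)$ if $\beta'=g\beta$.*

*(iii) All irreducible representations of $G_\alpha$ induce irreducible representations of $G$ if and only if $G_\beta\subset G_\alpha$ for every multicurve $\beta\supset\alpha$.*

**Proof.** The representation $\sigma^+$ is cuspidal by (1), and $\mathrm{Ind}_{G_\alpha}^G\sigma=\mathrm{Ind}_{G_\beta}^G\sigma^+$. Theorem 5.3 gives (ii) and the isomorphism in (i). By Frobenius reciprocity, the dimension of the commutant is the multiplicity of $\sigma_0$ in $\sigma^+|_H$. Counting irreducible summands over $G_\beta^0$ shows that this is at most $[G_\beta:H]$.

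If the condition in (iii) holds, then $\sigma^+=\sigma_0$. If it fails for some $\beta$, take $\sigma=\ell^2(G_\alpha/H)$. It is irreducible by Corollary 5.4, whereas $\sigma^+=\ell^2(G_\beta/H)$ is reducible. ∎

The condition in (iii) holds in Example 4. It fails for a nonseparating curve in a closed surface of genus at least 2.

**Remark.** Theorem 5.3 contains the main theorem of [Pa]. If $G_\alpha$ and $G_\beta$ are commensurable, then $\delta_\alpha\mapsto\sum_{\beta'\in G_\alpha\beta}\delta_{\beta'}$ extends to a bounded intertwining operator $\lambda_\alpha\to\lambda_\beta$. It must respect the systems, so $\alpha=\beta$.

## 6. The primitive ideals

We say that a subgroup $H$ of $G$ *cuts* a piece $W$ if some curve of $W$ crosses a curve whose $H$-orbit is finite. By Proposition 4.2(i), this holds if $W$ contains a curve whose $H$-orbit is finite.

The first lemma applies Fell's principle that weak containment passes to limits of conjugate subgroups (compare [BK, Section 3]).

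**Lemma 6.1.** *Let $Y$ be a region, and let $L\subset G$ be a group containing $\Gamma_Y$. Let $H\subset L$ be a subgroup which cuts every piece of $Y$. For every representation $\sigma$ of $H$,*
$$\mathrm{Ind}_{H\cap\mathrm{Fix}(Y)}^L\sigma\prec\mathrm{Ind}_H^L\sigma .$$

**Proof.** Let $\mathcal P$ be the set of functions of positive type on $L$ which vanish on the $C^*$-kernel of $\mathrm{Ind}_H^L\sigma$. It is closed under conjugation and under pointwise limits. Fix a vector $\xi$ of $\sigma$. For a subgroup $H'\subset H$, let $\varphi_{H'}(g)$ equal $\langle\sigma(g)\xi,\xi\rangle$ on $H'$ and $0$ elsewhere. We have $\varphi_H\in\mathcal P$, and it suffices to prove $\varphi_{H\cap\mathrm{Fix}(Y)}\in\mathcal P$.

Suppose that $c\in Y$ crosses a curve with finite $H'$-orbit $A$. We claim that
$$\varphi_{H'}(\tau_c^{-n}g\tau_c^n)\to\varphi_{H'\cap G_c}(g)\qquad(n\to\infty).$$
This is clear if $gc=c$, since then $g$ commutes with $\tau_c$. Conversely, suppose that $\tau_c^{-n}g\tau_c^n\in H'$ for infinitely many $n>0$. For these $n$, the element $g$ preserves $\tau_c^nA$, so for every curve $d$,
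$$\sum_{b\in A}I(\tau_c^nb,d)=\sum_{b\in A}I(\tau_c^nb,g^{-1}d).$$
Divide by $n$ and use Proposition 4.1. Since $\sum_{b\in A} I(b,c)>0$, we get $I(c,d)=I(gc,d)$ for all $d$, so $gc=c$. This proves the claim.

By Proposition 4.2(i), we can list the curves of $Y$ as $c_1,c_2,\dots$ so that each one crosses either an earlier one or a curve with finite $H$-orbit. Put $H_k=H\cap\mathrm{Fix}(\{c_1,\dots,c_k\})$. By the claim and induction, $\varphi_{H_k}\in\mathcal P$ for all $k$. These functions converge to $\varphi_{H\cap\mathrm{Fix}(Y)}$. ∎

**Lemma 6.2.** *Let $\gamma\in X$, let $\mathrm{Lk}\,\gamma=Y\sqcup Z$ be a partition into unions of pieces, and let $N=G_\gamma\cap\mathrm{Fix}(Y)$. Then $B_Z\subset N\subset G_Z$. For every representation $\sigma$ of a subgroup $H$ of $N$,*
$$\mathrm{Ind}_H^{G_Z}\sigma\sim\mathrm{Ind}_{H\cap B_Z}^{G_Z}\sigma .$$

**Proof.** We have $\partial Z\subset\gamma\subset\partial Z\cup Z^*$ and $Z^*\cap\mathrm{Lk}\,\gamma=Y$. The inclusions follow. By Lemma 4.4 applied to $Z^*$, the group $H/(H\cap B_Z)$ is amenable. So the left side is weakly contained in the right side.

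Every piece of $Z^*$ contains a curve of $\gamma\cup Y$, and is therefore cut by $H$. Lemma 6.1 gives the converse. ∎

The next proposition is the main analytic step. The last part of its proof adapts the contraction argument used in proofs of $C^*$-simplicity (see [KK], [BK]).

**Proposition 6.3.** *Let $L$ be of type $\alpha$, let $Y$ be an $L$-invariant union of pieces of $\alpha$, and let $N=L\cap\mathrm{Fix}(Y)$. Let $\sigma$ be a cuspidal irreducible representation of $L$ which is weakly contained in a representation with a system over $\Delta(Y)$. Then $\sigma\sim\mathrm{Ind}_N^L\sigma$.*

**Proof.** Apply Lemma 3.3 to $K=K(Y)\supset\Delta(Y)$. We obtain a representation $\Pi$ on a space $V$, a system $E$ over $K$, and a subspace $V_\sigma\subset V$ carrying $\sigma$.

We first show that $E(F(Y))=1$. Push $E$ forward by the map $x\mapsto\alpha\cup\bigcup_ir(x_i)$ to get a system $(V_\beta)$ over $X_\alpha$. By Proposition 4.5, $V_\alpha=E(F(Y))V$, and $T_\beta$ fixes every point of $K$ lying over $\beta$. So, on $V_\beta$, the action of $T_\beta$ commutes with $E$.

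Let $e$ be a projection in the von Neumann algebra generated by $T_\beta$ on $V_\beta$, and suppose that it commutes with $L_\beta$. Then $\sum_{g\in L/L_\beta}\Pi(g)e\Pi(g)^{-1}$ commutes with $\Pi(L)$ and with $E$. It is a scalar, so $e$ is zero or the identity of $V_\beta$. By Lemma 5.1, each $V_\beta$ is tame.

By Lemma 5.2, if $\beta\ne\alpha$, then $V_\beta$ lies in the range of some $R_c$. All the $R_c$ vanish on $V_\sigma$, since $\sigma$ is cuspidal. Hence $V_\sigma\subset V_\alpha$. The projection $E(F(Y))$ is thus nonzero. It commutes with $\Pi(L)$ and $E$, so it equals $1$.

Next, the spaces $E(A)V_\sigma$, for Borel $A\subset K$, span a dense subspace of $V$, and $\Pi(N)$ commutes with $E$. So $\Pi|_N\sim\sigma|_N$. Corollary 4.7 and Lemma 3.4 give
$$\sigma\subset\Pi\prec\mathrm{Ind}_N^L\Pi\sim\mathrm{Ind}_N^L\sigma .$$

For the converse, choose $x_0=(c_1,\dots,c_k)\in\Delta(Y)$. Let $H\supset N$ be its stabilizer in $L$, and put $t=\tau_{c_1}\cdots\tau_{c_k}$. Let $\xi\in V_\sigma$ be a unit vector and $\xi_n=\sigma(t^n)\xi$. Since $t^nx\to x_0$ for all $x\in F(Y)$, we have $\|\xi_n-E(O)\xi_n\|\to0$ for each open neighborhood $O$ of $x_0$.

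If $g\notin H$, choose $O$ disjoint from $gO$; this shows $\langle\sigma(g)\xi_n,\xi_n\rangle\to0$. If $g\in H$, then $g$ commutes with $t$, and this coefficient equals $\langle\sigma(g)\xi,\xi\rangle$. Thus $\mathrm{Ind}_H^L\sigma\prec\sigma$. As $H$ cuts every piece of $Y$, Lemma 6.1 gives $\mathrm{Ind}_N^L\sigma\prec\sigma$. ∎

Let $Z$ be a region. We call an irreducible representation $\rho$ of $B_Z$ *strongly cuspidal* if it is not weakly contained in any representation of $B_Z$ with a system over $Z$. Equivalently, it is not weakly contained in a sum of representations induced from stabilizers of curves of $Z$. The condition depends only on $\ker\rho$, and it always holds if $Z=\emptyset$. Let $\mathrm{Prim}^{\rm sc}(B_Z)$ be the corresponding set of primitive ideals. For any representation $\rho$ of $B_Z$, we write
$$U(Z,\rho)=\mathrm{Ind}_{B_Z}^G\rho .$$

**Lemma 6.4.** *Every finite dimensional irreducible representation $\rho$ of $B_Z$ is strongly cuspidal.*

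**Proof.** Suppose not. Tensoring with $\bar\rho$, we find that the trivial representation is weakly contained in a representation with a system over $Z$. On $\Gamma_Z$, the latter splits according to the pieces of $Z$. So, for some piece $W$, the trivial representation of $\Gamma_W$ is weakly contained in a representation with a system over $W$. Lemma 3.3 then provides a $\Gamma_W$-invariant probability measure $\mu$ on $K(W)$.

For $c\in W$, the set $O_c=\{x\ ;\ I(x,c)>0\}$ is $\tau_c$-invariant. Proposition 4.5(i) gives $\mu|_{O_c}=\mu(O_c)\delta_c$. Since $c\notin O_c$, we get $\mu(O_c)=0$. But these countably many sets cover $K(W)$. ∎

**Lemma 6.5.** *Let $\rho$ be a representation of $B_Z$. Let $\rho'$ be a strongly cuspidal representation of $B_{Z'}$ such that $\rho'\prec U(Z,\rho)|_{B_{Z'}}$.*

*(i) $Z'$ is contained in a translate of $Z$. If $Z'=Z$, then $\rho'\prec g\rho$ for some $g\in G_Z$.*

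*(ii) If also $\rho$ is strongly cuspidal and $\rho\prec U(Z',\rho')|_{B_Z}$, then $Z'=gZ$ and $\rho'\sim g\rho$ for some $g\in G$.*

**Proof.** The restriction of $U(Z,\rho)$ to $B_{Z'}$ is a direct sum of representations $\mathrm{Ind}_H^{B_{Z'}}g\rho$, where $H=B_{Z'}\cap B_{gZ}$.

Suppose there is a curve $c\in Z'\setminus gZ$, and let $W$ be its piece in $Z'$. Either $c$ belongs to $\partial(gZ)\cup(gZ)^*$, or it crosses a curve of $\partial(gZ)$. All curves of $\partial(gZ)\cup(gZ)^*$ have finite $H$-orbits. So some curve $b$ with finite $H$-orbit crosses a curve of $W$. Then $\bigcup_{h\in H}p_{hW}(hb)$ is a nonempty finite $H$-invariant subset of $Z'$. By Lemma 3.2, applied to $H$ with $S$ a point, the summand is contained in a representation with a system over $Z'$.

It follows that $\rho'$ is weakly contained in the sum of the summands for which $Z'\subset gZ$. In particular, there is such a summand. If $Z'=Z$, then by Proposition 4.2(v) these summands are the $g\rho$ with $g\in G_Z$. They fall into finitely many equivalence classes, which proves (i).

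In (ii), part (i) and Proposition 4.2(v) allow us to assume $Z'=Z$. Then $\rho\prec g'\rho'\prec h\rho$ for some $g',h\in G_Z$. Since $h^n\rho\cong\rho$ for some $n\ge1$, both containments are weak equivalences. ∎

**Theorem 6.6.** *The map $(Z,\ker\rho)\mapsto\ker U(Z,\rho)$ defines a bijection*
$$\coprod_{Z}\mathrm{Prim}^{\rm sc}(B_Z)/G_Z\longrightarrow\mathrm{Prim}(G),$$
*where $Z$ runs over representatives of the finitely many orbits of regions.*

**Proof.** We first show that every irreducible representation $\pi$ of $G$ is weakly equivalent to some $U(Z,\rho)$ with $\rho$ strongly cuspidal.

*Step 1: choice of $Z$.* Write $\pi=\mathrm{Ind}_{G_\alpha}^G\sigma$ with $\sigma$ cuspidal and irreducible. For an irreducible summand $\sigma_0$ of $\sigma|_{G_\alpha^0}$, let $Y(\sigma_0)$ be the union of the pieces $W$ of $\alpha$ such that $\sigma_0$ is weakly contained in a representation of $G_\alpha^0$ with a system over $W$. We have $Y(g\sigma_0)=gY(\sigma_0)$ for $g\in G_\alpha$.

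Grouping the isotypic components according to the value of $Y(\sigma_0)$ gives a system for $\sigma$. Hence $\sigma=\mathrm{Ind}_L^{G_\alpha}\sigma_1$, where $L=G_\alpha\cap G_Y$ for some union of pieces $Y$. Here $\sigma_1$ is cuspidal and irreducible, and $Y(\sigma_0)=Y$ for every irreducible summand $\sigma_0$ of $\sigma_1|_{G_\alpha^0}$. Fix such a $\sigma_0$, and put $Z=\mathrm{Lk}\,\alpha\setminus Y$.

*Step 2: reduction to $B_Z$.* Let $W_1,\dots,W_k$ be the pieces of $Y$, and let $Q_i=G_\alpha^0/(G_\alpha^0\cap\mathrm{Fix}(W_i))$. Proposition 6.3 gives $\sigma_0\prec\sigma_0\otimes\ell^2(Q_i)$ for each $i$. Therefore
$$\sigma_0\prec\sigma_0\otimes\ell^2(Q_1\times\dots\times Q_k).$$
The right side has a system over $\Delta(Y)$, obtained from orbit maps $Q_i\to W_i$. Since $\sigma_1\subset\mathrm{Ind}_{G_\alpha^0}^L\sigma_0$, Proposition 6.3 applies to $\sigma_1$ as well. It gives $\sigma_1\sim\mathrm{Ind}_N^L\sigma_1$, where $N=G_\alpha\cap\mathrm{Fix}(Y)$. Put $\theta=\mathrm{Ind}_L^{G_Z}\sigma_1$. By Lemma 6.2,
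$$\theta\sim\mathrm{Ind}_{B_Z}^{G_Z}\sigma_1 .$$
Restricting the right side to the normal subgroup $B_Z$ and inducing again produces a multiple of it. So $\theta\sim\mathrm{Ind}_{B_Z}^{G_Z}\theta$.

*Step 3: choice of $\rho$.* The representation $\theta$ is irreducible, since it induces $\pi$. Its restriction to $B_Z\Gamma_{Z^*}$ is a finite sum of conjugate irreducible representations. Each of them restricts to a factor representation of $B_Z$, because $B_Z$ and $\Gamma_{Z^*}$ commute. By Proposition 3.1(iv), $\theta|_{B_Z}$ is weakly equivalent to a finite sum of conjugates of an irreducible representation $\rho$. Thus $\theta\sim\mathrm{Ind}_{B_Z}^{G_Z}\rho$, and $\pi\sim U(Z,\rho)$.

Suppose that $\rho$ is not strongly cuspidal. Then $\theta$, and hence $\sigma_0\subset\theta|_{G_\alpha^0}$, is weakly contained in a representation with a system over $Z$. On $G_\alpha^0$, the latter splits according to the pieces of $Z$. So one of these pieces lies in $Y(\sigma_0)=Y$, which is a contradiction.

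*Step 4: the map is well defined and injective.* Let $\rho$ be any strongly cuspidal representation of $B_Z$. It is contained in $U(Z,\rho)|_{B_Z}$. By Proposition 3.1(v), there is an irreducible $\pi\prec U(Z,\rho)$ with $\rho\subset\pi|_{B_Z}$. By Steps 1–3, $\pi\sim U(Z',\rho')$ with $\rho'$ strongly cuspidal. Lemma 6.5(ii) applies to these two pairs and gives $\pi\sim U(Z,\rho)$. So $\ker U(Z,\rho)$ is primitive. Injectivity also follows from Lemma 6.5(ii). ∎

If $\pi$ is irreducible and $\pi\sim U(Z,\rho)$ with $\rho$ strongly cuspidal, we call $(Z,\rho)$ a *parameter* of $\pi$.

**Corollary 6.7.** *Let $\sigma$ and $\sigma'$ be finite dimensional irreducible representations of $G_\alpha$ and $G_\beta$. Then $\mathrm{Ind}_{G_\alpha}^G\sigma\sim\mathrm{Ind}_{G_\beta}^G\sigma'$ if and only if there is $g\in G$ such that:*

*(a) $g\,\mathrm{Lk}\,\alpha=\mathrm{Lk}\,\beta$;*

*(b) the restrictions of $g\sigma$ and $\sigma'$ to $B_{\mathrm{Lk}\,\beta}$ have a common irreducible summand.*

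*In particular, $\lambda_\alpha\sim\lambda_\beta$ if and only if $\mathrm{Lk}\,\alpha$ and $\mathrm{Lk}\,\beta$ are in the same orbit.*

**Proof.** Let $Z=\mathrm{Lk}\,\alpha$, and let $\rho$ be an irreducible summand of $\sigma|_{B_Z}$. All the other summands are conjugate to it. Lemma 6.2, with $Y=\emptyset$ and $H=G_\alpha$, gives $\mathrm{Ind}_{G_\alpha}^G\sigma\sim U(Z,\rho)$. By Lemma 6.4, $(Z,\rho)$ is a parameter. Now apply Theorem 6.6, noting that weakly equivalent finite dimensional irreducible representations are equivalent. ∎

**Remark.** According to the first assertion of [Ma, Theorem 1.3], $\lambda_\alpha\sim\lambda_\beta$ would force $\alpha$ and $\beta$ to be in the same orbit, unless both are pants decompositions. Example 3 is a counterexample. Only Lemma 6.2 is needed to see this: both representations there are weakly equivalent to $\ell^2(G/B_W)$.

## 7. The support of an induced representation

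We say that a region $Y$ is *adapted* to $\alpha\in X$ if no curve of $\alpha$ crosses a curve of $\partial Y$, and every piece of $Y$ contains a curve of $\alpha$. The empty region is always adapted. For an adapted $Y$, the set
$$\alpha_Y=\partial Y\cup(\alpha\setminus Y)$$
is a multicurve, and $Y$ is a union of its pieces. We put
$$L_Y=G_{\alpha_Y}\cap G_Y,\qquad H_Y=G_\alpha\cap\mathrm{Fix}(Y),\qquad Z_Y=\mathrm{Lk}(\alpha_Y)\setminus Y .$$
The group $L_Y$ is of type $\alpha_Y$ and contains $H_Y$.

**Theorem 7.1.** *Let $\sigma$ be any representation of $G_\alpha$, and let $\pi$ be an irreducible representation of $G$. The following statements are equivalent:*

*(1) $\pi\prec\mathrm{Ind}_{G_\alpha}^G\sigma$;*

*(2) there are a region $Y$ adapted to $\alpha$ and an irreducible representation $\theta\prec\mathrm{Ind}_{H_Y}^{L_Y}\sigma$ of $L_Y$ such that $\pi$ is a subrepresentation of $\mathrm{Ind}_{L_Y}^G\theta$.*

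**Proof.** If $Y$ is adapted to $\alpha$, then $G_\alpha$ cuts every piece of $Y$. Lemma 6.1 gives
$$\mathrm{Ind}_{H_Y}^G\sigma\prec\mathrm{Ind}_{G_\alpha}^G\sigma, \tag{7.1}$$
so (2) implies (1). Now assume (1), and write the space of $\mathrm{Ind}_{G_\alpha}^G\sigma$ as $\bigoplus_{\beta\in G\alpha}V_\beta$.

*Step 1: a compactification of the orbit.* Let $\Omega$ be the closure of $\{\beta^\perp\ ;\ \beta\in G\alpha\}$ in the compact space $\{0,1\}^{\mathcal C}$ of subsets of $\mathcal C$. Let $\omega\in\Omega$, and choose a finite $A\subset\omega$ with $A^\perp=\omega^\perp$. If $\beta^\perp$ is close to $\omega$, then $A\subset\beta^\perp$, so
$$\beta\subset\omega^\perp \tag{7.2}$$
and $\omega^{\perp\perp}\subset\beta^\perp$. In the limit we get $\omega=\omega^{\perp\perp}$. By Proposition 4.2(iii),
$$\omega=\gamma\cup Z,\qquad\omega^\perp=\gamma\cup Y,\qquad\mathrm{Lk}\,\gamma=Y\sqcup Z .$$
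So $\Omega$ is countable, and the stabilizer of $\omega$ is $L=G_\gamma\cap G_Y$.

Apply Lemma 3.3 with $K=\Omega$. The resulting system is concentrated on the orbit of one point $\omega$, for which we keep the above notation. Thus $\pi\subset\mathrm{Ind}_L^G\theta$, where $\theta$ is the irreducible representation of $L$ on the component at $\omega$.

Call $S\subset G\alpha$ *large* if it contains every $\beta\in G\alpha$ such that $\beta^\perp$ lies in some fixed clopen neighborhood $O$ of $\omega$. Put $V_S=\bigoplus_{\beta\in S}V_\beta$. If $S$ is large and invariant under a subgroup $H\subset L$, then
$$\theta|_H\prec V_S . \tag{7.3}$$
Indeed, if $u\in C^*(H)$ vanishes on $V_S$, then $u\cdot1_O=0$ in the algebra $\mathfrak B$ of Lemma 3.3, and hence $\theta(u)=0$.

*Step 2: a large set.* Let $S_0$ be the set of $\beta\in G\alpha$ such that $Y$ is adapted to $\beta$ and $\beta_Y=\gamma$. It is $L$-invariant, and we show that it is large. Let $\beta^\perp$ be close to $\omega$. By (7.2), $\beta\subset\gamma\cup Y$. We may also require each of finitely many given curves outside $\omega$ to cross a curve of $\beta$.

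Take one such curve in each piece $W$ of $Y$. This forces $\beta$ to contain a curve of $W$. For each $a\in\gamma\setminus\partial Y$, take a curve which crosses $a$ and lies in the piece of $\gamma\setminus\{a\}$ containing $a$. It crosses no other curve of $\gamma\cup Y$, which forces $a\in\beta$. So $\beta\in S_0$.

*Step 3: $\theta\prec\mathrm{Ind}_N^L\theta$, where $N=L\cap\mathrm{Fix}(Y)$.* By Corollary 5.4, $\theta=\mathrm{Ind}_{L'}^L\theta'$, where $L'=L\cap G_\delta$ for some $\delta\supset\gamma$, and $\theta'$ is cuspidal and irreducible. The set $Y'=Y\cap\mathrm{Lk}\,\delta$ is an $L'$-invariant union of pieces $W_1,\dots,W_k$ of $\delta$.

Let $S$ be the set of $\beta\in G\alpha$ such that, for every $i$, some curve of $\beta$ crosses a curve of $W_i$. It is $L'$-invariant, and it is large because $W_i\cap\omega=\emptyset$. For $\beta\in S$, let $p_{W_i}(\beta)$ be the union of the sets $p_{W_i}(b)$, $b\in\beta$, which are defined. The map $\beta\mapsto\prod_ip_{W_i}(\beta)$ is equivariant, with values in the nonempty finite subsets of $\Delta(Y')$.

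By (7.3) and Lemma 3.2, $\theta'$ satisfies the hypothesis of Proposition 6.3. So $\theta'\prec\mathrm{Ind}_{N'}^{L'}\theta'$, where $N'=L'\cap\mathrm{Fix}(Y')$. By Lemma 4.4, $N'/(N\cap L')$ is amenable. Therefore
$$\theta\prec\mathrm{Ind}_{N\cap L'}^L\theta'=\mathrm{Ind}_N^L\big(\mathrm{Ind}_{N\cap L'}^N\theta'\big)\subset\mathrm{Ind}_N^L\theta .$$

*Step 4: conclusion.* Steps 2 and 3 and (7.3) give $\theta\prec\mathrm{Ind}_N^LV_{S_0}$. The right side is a direct sum of representations $\mathrm{Ind}_{N\cap G_\beta}^LV_\beta$ with $\beta\in S_0$, and $N\cap G_\beta=G_\beta\cap\mathrm{Fix}(Y)$. Since $N$ is normal in $L$, the class of such a summand depends only on the $L$-orbit of $\beta$.

The multicurve $\beta\cup\gamma$ determines the triple $(\beta,\gamma,Y)$ up to finitely many choices. By Proposition 4.2(iv), $L$ has finitely many orbits in $S_0$. So $\theta$ is weakly contained in a single summand. Conjugating by an element which sends the corresponding $\beta$ to $\alpha$, we obtain (2). ∎

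For the representations of [Pa], the answer is a finite list. Let $\sigma$ be finite dimensional, let $Y$ be adapted to $\alpha$, and let $Z=Z_Y$. Since $\alpha\subset\partial Z\cup Z^*$, the $B_Z$-orbit of $\alpha$ is finite. So
$$\kappa_Y=\mathrm{Ind}_{G_\alpha\cap B_Z}^{B_Z}\sigma$$
is finite dimensional.

**Corollary 7.2.** *Let $\sigma$ be a finite dimensional representation of $G_\alpha$.*

*(i) An irreducible representation of $G$ is weakly contained in $\mathrm{Ind}_{G_\alpha}^G\sigma$ if and only if it has a parameter $(Z_Y,\rho)$, where $Y$ is adapted to $\alpha$ and $\rho$ is an irreducible summand of $\kappa_Y$.*

*(ii) The $C^*$-algebra generated by $\mathrm{Ind}_{G_\alpha}^G\sigma$ has finitely many closed two-sided ideals.*

*(iii) $\lambda_\beta\prec\lambda_\alpha$ if and only if $\mathrm{Lk}\,\beta$ is a translate of $Z_Y$ for some region $Y$ adapted to $\alpha$.*

**Proof.** By Lemma 6.2, $\mathrm{Ind}_{H_Y}^G\sigma\sim U(Z_Y,\kappa_Y)$. With (7.1), this proves the "if" part of (i).

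Conversely, let $\pi$, $Y$ and $\theta$ be as in Theorem 7.1, and put $Z=Z_Y$. Then $\pi\prec U(Z,\rho)$ for some irreducible summand $\rho$ of $\kappa_Y$.

The group $B_Z$ is normal in $L_Y$. The restriction of $\mathrm{Ind}_{H_Y}^{L_Y}\sigma$ to it is a sum of conjugates of $\kappa_Y$, and these fall into finitely many classes. So $\theta(B_Z)$ generates a finite dimensional algebra. The projection of $\pi\subset\mathrm{Ind}_{L_Y}^G\theta$ to the space of $\theta$ is nonzero and $B_Z$-equivariant. Hence $\pi|_{B_Z}$ contains a finite dimensional irreducible representation, which is strongly cuspidal by Lemma 6.4.

Let $(Z',\rho')$ be a parameter of $\pi$. Lemma 6.5(i), applied twice, shows that each of $Z$ and $Z'$ is contained in a translate of the other. We may therefore assume $Z'=Z$. The same lemma gives $\rho'\prec g\rho$ for some $g\in G_Z$. As $\rho$ is finite dimensional and irreducible, $\rho'\cong g\rho$. This proves (i).

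By Proposition 4.2(iv), applied to $\alpha\cup\partial Y$, there are finitely many $G_\alpha$-orbits of adapted regions. So the algebra in (ii) has finitely many primitive ideals, and every closed ideal is an intersection of these.

Finally, $\lambda_\beta$ has parameter $(\mathrm{Lk}\,\beta,1)$, and $\kappa_Y$ contains the trivial representation when $\sigma$ is trivial. This gives (iii). ∎

We end by returning to the closed surface of genus 2 of Example 2, with $\alpha=\{a\}$ and $\sigma$ trivial. A nonempty adapted region $Y$ is a single piece containing $a$. The region $Z_Y$ is empty unless $Y$ is a one-holed torus, in which case $Z_Y$ is the opposite one-holed torus. In every case $\kappa_Y$ is trivial. So the $C^*$-algebra generated by $\lambda_{\{a\}}$ has exactly three primitive ideals if $a$ is nonseparating, and exactly two if $a$ is separating.
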